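\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ach}{\operatorname{arcosh}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1.}}

\title{Accretion through logarithmic spiral shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study steady planar flows of an ideal gas around a point mass, with shocks along logarithmic spirals. Spruit \emph{(Astron. Astrophys., 1987)} found such flows numerically and proposed them as a mechanism of disc accretion that needs no viscosity. We prove that they exist. For each $m\ge2$ we construct an accreting entropy solution of the Euler equations with $m$ shocks, provided that the adiabatic exponent is below an explicit number $\gamma_m$, where $\gamma_2\approx1.5995$ and $\gamma_m\uparrow\sqrt3$. We show that $\sqrt3$ is the sharp threshold for rotating flows, and that their shocks are always trailing. Furthermore, we obtain smooth steady solutions of the compressible Navier--Stokes equations whose accretion rate and dissipation stay bounded below as the viscosity tends to zero. The main tools are a Lyapunov function of the entropy and the angular momentum flux, an explicit peaked wave, and a degree argument that passes through the sonic point.
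\end{abstract}

\maketitle

\section{Introduction}

A steady inviscid gas attracted by a unit mass at the origin obeys the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\dv(\rho u)=0,\\
\dv(\rho u\otimes u)+\nabla p=-\rho x/|x|^3,\\
\dv\Big(\rho u\Big(\frac{|u|^2}2+\frac{\gamma}{\gamma-1}\frac p\rho-\frac1{|x|}\Big)\Big)=0
\end{cases}
\end{equation}
on $\R^2\setminus\{0\}$. Here $\rho$ is the density, $u$ the velocity, $p$ the pressure and $\gamma>1$ the adiabatic exponent. The \emph{accretion rate}
\[
\dot M:=-\int_{\partial B(0,r)}\rho\,u\cdot e_r
\]
does not depend on $r$. In an axisymmetric flow each particle keeps its angular momentum, which prevents a rotating disc from falling in. We show that shocks remove this obstruction.

Let $(r,\theta)$ be polar coordinates. Given $\alpha\in(0,\pi)$ we put $c:=\cos\alpha$, $s:=\sin\alpha$ and
\[
\xi:=c\ln r+s\theta,\qquad n:=ce_r+se_\theta,\qquad \tau:=-se_r+ce_\theta .
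\]
The level curves of $\xi$ are logarithmic spirals with unit normal $n$. We look for solutions
\begin{equation}\label{ansatz}
\rho=r^{-1/2}R(\xi),\qquad u=r^{-1/2}\big(N(\xi)n+T(\xi)\tau\big),\qquad p=r^{-3/2}P(\xi),
\end{equation}
with $2\pi s$-periodic profiles $R,N,T,P$.

\begin{definition}[Spiral shock flows]\label{def}
A \emph{spiral shock flow} is a weak solution of \eqref{euler} of the form \eqref{ansatz} such that
\begin{enumerate}
\item the profiles are piecewise $C^1$ and have at least one jump,
\item $R$, $P$ and $N$ are bounded below by a positive constant,
\item $p/\rho^\gamma$ does not decrease as the gas crosses a jump.
\end{enumerate}
It is \emph{trailing} if $\alpha<\pi/2$, and \emph{rotating} if $u\cdot e_\theta$ does not change sign.
\end{definition}

The sign of $N$ only fixes an orientation, since it is reversed by the reflection $\theta\mapsto-\theta$. For $\gamma\in[1,\sqrt3]$ we set
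\begin{equation}\label{Lambda}
\Lambda(\gamma):=\arccos\frac{1-2\beta^2}{\beta}+\frac{\sqrt{1-\beta^2}}{\beta}\ach(2\beta),\qquad \beta:=\sqrt{\frac{9-\gamma^2}{8\gamma^2}} .
\end{equation}
This function decreases strictly from $\pi$ to $0$ (see the Appendix). Hence $\Lambda(\gamma_m)=\pi/m$ defines a sequence $\gamma_2<\gamma_3<\dots$ that tends to $\sqrt3$.

\begin{theorem}[Main result]\label{main}
Let $m\ge2$ and $1<\gamma<\gamma_m$. Then there is a trailing spiral shock flow which has exactly $m$ shocks, is smooth between them, and is invariant under the rotation by $2\pi/m$. Its accretion rate is positive, and every particle reaches the origin in finite time, after infinitely many revolutions. For fixed $\gamma$ and $m\to\infty$ these flows satisfy
\[
r^{1/2}u-V_0e_\theta\to0\ \text{ uniformly},\qquad\text{where }V_0^2:=\frac{2(3-\gamma)}{3+\gamma}.
\]
\end{theorem}

We have $\gamma_2\approx1.5995$ and $\gamma_3\approx1.6767$. Thus every $m\ge2$ occurs for $\gamma=4/3$ and $\gamma=7/5$, and every $m\ge3$ occurs for $\gamma=5/3$. No smallness is assumed of the shock strength, the pitch or the temperature. The next result is a converse, in which the shocks need not be equally spaced or equally strong.

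\begin{theorem}[Necessary conditions]\label{nec}
Every spiral shock flow has $\gamma<3$ and $\dot M>0$. If the flow is rotating, or if $\gamma\le36/13$, then $\gamma<\sqrt3$ and the flow is trailing.
\end{theorem}

The flows of Theorem~\ref{main} are rotating for large $m$, which gives the following.

\begin{corollary}[The sharp threshold]
A rotating spiral shock flow exists if and only if $\gamma<\sqrt3$.
\end{corollary}

We do not decide whether $\gamma_m$ is optimal for a given $m$, or whether a flow with a single shock exists. Uniqueness and stability are also left open.

\subsection{Historical background}

How an accretion disc disposes of its angular momentum is a basic question of astrophysical fluid dynamics. The standard theory of Shakura and Sunyaev \cite{SS} and of Lynden-Bell and Pringle \cite{LP} postulates an effective viscosity far larger than the molecular one. Spiral shocks emerged as an alternative in the inviscid simulations of Sawada, Matsuda and Hachisu \cite{SMH}. Numerical diffusion also transports angular momentum, and so it matters whether the Euler equations themselves allow such accretion.

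\subsection{The work of Spruit}

The self-similar ansatz \eqref{ansatz}, and the reduction to ordinary differential equations with a sonic point and jump conditions, are due to Spruit \cite{Sp}, who solved the reduced problem numerically, with and without radiative losses. Larson \cite{La} gave a weakly nonlinear theory for thin discs. Hennebelle, Lesur and Fromang \cite{HLF} computed locally isothermal analogues. Brown and Ogilvie \cite{BO} computed smooth and cusped spiral waves in non-accreting discs. These works are numerical or asymptotic, and we know of no earlier existence proof. Spruit also observed that leading spiral shocks did not seem to occur (see \cite[Section~2.1]{BO}), which Theorem~\ref{nec} confirms for \eqref{euler}.

Spruit, Matsuda, Inoue and Sawada \cite{SMIS} report the range $\gamma<1.45$ for accretion without losses. Such a bound depends on the treatment of the thickness of the disc. The circular flow with our scaling and zero Bernoulli function is supersonic for $\gamma<\sqrt3$ in the plane, but for $\gamma<\sqrt6-1\approx1.449$ in a wedge of thickness proportional to $r$. We only treat the planar system \eqref{euler}.

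\subsection{Accretion at vanishing viscosity}

We now add to \eqref{euler} a viscous stress $\ve\mathbb S$, where
\[
\mathbb S:=\nabla u+\nabla u^{T}+(\zeta-1)(\dv u)I,\qquad \ve>0,\quad\zeta\ge0 .
\]
That is, we subtract $\ve\mathbb S$ from the momentum flux and $\ve\mathbb Su$ from the energy flux. These are the Navier--Stokes equations with shear viscosity $\ve$, bulk viscosity $\ve\zeta$ and no heat conduction. They are compatible with \eqref{ansatz}. For an axisymmetric solution \eqref{ansatz} with nonzero swirl, the balance of angular momentum gives the classical value $\dot M=3\pi\ve$. Without axial symmetry, $\dot M$ need not vanish with $\ve$.

\begin{theorem}[Anomalous accretion]\label{visc}
Let $m\ge2$, $1<\gamma<\gamma_m$ and $\zeta\ge0$. There is $C>0$ such that, for all sufficiently small $\ve>0$, the Navier--Stokes equations have a smooth $m$-fold symmetric solution \eqref{ansatz} with $C^{-1}\le R,N,P\le C$, $|T|\le C$ and
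\[
\dot M\ge C^{-1},\qquad \ve\int_{|x|>1}\mathbb S:\nabla u\ge C^{-1}.
\]
Every sequence $\ve\to0$ has a subsequence along which these solutions converge in $L^2_{\rm loc}(\R^2\setminus\{0\})$ to a spiral shock flow with $m$ shocks.
\end{theorem}

The profiles resemble Dressler's roll waves \cite{Dr}, in that they pass smoothly through a sonic state and return by a shock. Viscous profiles of this kind are canards, which H\"arterich \cite{Ha} studied for scalar balance laws by a blow-up method. We use degree theory instead, and so we need no nondegeneracy of the inviscid solution.

The paper is organized in five further sections. Section~\ref{s:prelim} reduces \eqref{euler} to a planar system. In Section~\ref{s:lyap} we introduce the Lyapunov function and deduce Theorem~\ref{nec}. Section~\ref{s:orbit} describes the orbit through the sonic point, and in Section~\ref{s:close} we close it with a shock, which proves Theorem~\ref{main}. Section~\ref{s:visc} contains the proof of Theorem~\ref{visc}.

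\section{Preliminaries}\label{s:prelim}

A prime denotes $d/d\xi$, and subscripts $W,T,X,Y,N,\sigma$ denote partial derivatives. We use the constants
\[
k:=\frac{3-\gamma}2,\qquad \nu:=\frac{3-\gamma}{\gamma-1},\qquad \mu:=\frac\nu\gamma,\qquad b:=\frac{3+\gamma}{2\gamma},
\]
and we note that $\mu>1$ if and only if $\gamma<\sqrt3$. The polar components of $r^{1/2}u$ are $U:=cN-sT$ and $V:=sN+cT$.

\subsection{The profile equations}

If the polar components of a vector $f$ and of a symmetric tensor $F$ depend only on $\xi$, then
\begin{equation}\label{div}
\begin{split}
r^{j+1}\dv(r^{-j}f)&=(f\cdot n)'+(1-j)f\cdot e_r,\\
r^{5/2}\dv(r^{-3/2}F)&=\big((e_r\cdot Fn)'-\tfrac12F_{rr}-F_{\theta\theta}\big)e_r+\big((e_\theta\cdot Fn)'+\tfrac12F_{r\theta}\big)e_\theta .
\end{split}
\end{equation}
Conservation of mass thus says that $RN$ is constant. Multiplying $\rho$ and $p$ by a common factor we arrange that $RN=1$. We set
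\[
X:=V+sP,\qquad Y:=U+cP,\qquad B:=\frac{N^2+T^2}2+\frac{\gamma PN}{\gamma-1}-1 .
\]
By \eqref{div}, the rest of \eqref{euler} holds weakly if and only if $X,Y,B$ are continuous and, away from the jumps,
\begin{equation}\label{ode}
2X'=-\frac{UV}N,\qquad 2Y'=\frac{V^2+2B}N-\nu P,\qquad B'=\frac{UB}N .
\end{equation}
Note that $sX+cY=N+P=:Q$ and $cX-sY=T$. From \eqref{ode} we get
\begin{equation}\label{entropy}
(PN^\gamma)'=k\frac UN\,PN^\gamma,\quad\text{that is,}\quad \sigma'=\frac{kU}N\quad\text{for }\sigma:=\ln(PN^\gamma).
\end{equation}
Here $\ln(p/\rho^\gamma)=\sigma-k\ln r$. We also set $W:=N-\gamma P$, which is positive exactly when the velocity normal to the spirals is supersonic. Then
\begin{equation}\label{W}
N=\frac{\gamma Q+W}{\gamma+1},\qquad P=\frac{Q-W}{\gamma+1},\qquad \gamma^2Q^2=W^2+(\gamma^2-1)(2+2B-T^2).
\end{equation}
Thus a jump preserves $Q,T,B$ and replaces $W$ by $-W$. It changes $\sigma$ by
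\[
2\operatorname{artanh}\frac WQ-2\gamma\operatorname{artanh}\frac W{\gamma Q},
\]
which has the sign of $W$. The admissible jumps are therefore those from $W>0$ to $-W$.

By a \emph{cycle} we mean a piecewise $C^1$ solution of \eqref{ode} of any period $L>0$, with $N,P$ bounded away from $0$, with at least one jump, and with all jumps admissible. Spiral shock flows are the cycles that have $2\pi s$ as a period.

\begin{lemma}\label{accrete}
For every cycle, $\gamma<3$, $B\equiv0$ and $\int_0^LU/N<0$.
\end{lemma}

\begin{proof}
Since $\sigma$ is periodic and jumps upwards, $k\int_0^LU/N<0$. The third equation in \eqref{ode} then has no periodic solution other than $B\equiv0$. Integrating the second one gives $\nu\ge0$. As $k\ne0$, we get $k>0$.
\end{proof}

In particular every spiral shock flow has $\dot M=-s^{-1}\int_0^{2\pi s}U/N>0$. Along a particle path $\xi$ increases at the rate $r^{-3/2}N$, and $d\ln r/d\xi=U/N$. So $r$ decays exponentially in $\xi$, and the origin is reached in finite time. If $c>0$ then $\theta=(\xi-c\ln r)/s\to\infty$ along the path.

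\subsection{The planar system}

From now on $\gamma<3$, and $B=0$ until Section~\ref{s:visc}. By \eqref{W}, $Q,N,P$ are smooth functions of $(W,T)$ in the strip $|T|<\sqrt2$, with $N>0$, $N_W>0$ and $P_W<0$. We have $P>0$ if $W\le0$, while for $W\ge0$ the conditions $P>0$, $W^2+T^2<2$ and $Q^2+T^2<2$ are equivalent. Moreover
\begin{equation}\label{QY}
2NQ'=TV-c\nu PN,\qquad 2NY'=b\big(V^2-V_0^2+\tfrac12V_0^2U^2\big),
\end{equation}
where $V_0<1$, and \eqref{ode} is equivalent to
\begin{equation}\label{planar}
WW'=G(W,T),\qquad T'=A(W,T),
\end{equation}
where
\[
2A:=s\nu P-V,\qquad 2G:=\gamma^2Q\Big(\frac{TV}N-c\nu P\Big)+2(\gamma^2-1)TA .
\]
Note that $A_W<0$. Off the sonic line $W=0$, solutions of \eqref{planar} are orbits of the vector field $\mathcal X:=(G,WA)$, with time $t$ given by $d\xi=W\,dt$.

On the sonic line $N^2=\frac{\gamma-1}{\gamma+1}(2-T^2)$, and $y:=T/N$ increases from $-\infty$ to $\infty$ with $T$. There
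\begin{equation}\label{sonic}
2A=N\big(s(\mu-1)-cy\big),\qquad 2G=(\gamma+1)N^2g(y),\qquad g(y):=cy^2+\frac3\gamma sy-c\nu .
\end{equation}
For $c\neq0$ this gives two equilibria $S_\pm=(0,T_\pm)$ of $\mathcal X$, labelled so that $cT_+>0>cT_-$. For $c=0$ there is only $S_+=(0,0)$, and $S_+$ depends smoothly on $\alpha$. The eigenvalues of $\mathcal X$ at $S_\pm$ are the roots of
\begin{equation}\label{eig}
\lambda^2=G_W\lambda+G_TA .
\end{equation}
We call $S_\pm$ a \emph{focus} if they are not real.

\begin{lemma}[The sonic points]\label{lsonic}\
\begin{enumerate}
\item[(i)] At $S_\pm$ we have $2G_W=sT$ and $2TA=-\nu NU$.
\item[(ii)] At $S_+$ we have $G_T>0$, and $A$ has the sign of $\mu s^2-1$. If $c\ne0$ and $\gamma\ge\sqrt3$ then $S_+$ is a focus.
\item[(iii)] At $S_-$ we have $V<0$. If $\gamma\le36/13$ then $S_-$ is a focus.
\item[(iv)] Let $(W,T)\in C^1((\xi_0,\xi_*])$ solve \eqref{planar}, with $W<0$ on $(\xi_0,\xi_*)$ and $W(\xi_*)=0$. Then it ends at $S_+$ or $S_-$, and $W'(\xi_*)\ge0$ is a root of \eqref{eig}. If it ends at $S_+$ and $A(S_+)\ge0$, then $T\le T_+$ on $(\xi_0,\xi_*]$.
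\end{enumerate}
\end{lemma}

\begin{proof}
On the sonic line $Q_W=0$ and $N_W=-P_W=1/(\gamma+1)$. Hence
\[
2G_W=N\big(\gamma c(\nu-y^2)-2sy\big)=N\big(sy-\gamma g(y)\big).
\]
Since $\nu=\mu-1+3/\gamma$, we also have $y(s(\mu-1)-cy)+\nu(c-sy)=-g(y)$. These two identities give (i). At a root of $g$,
\[
2G_T=Ng'(y)\big(\gamma+1+(\gamma-1)y^2\big),
\]
where $g'=dg/dy$. So $S_\pm$ is a focus if and only if
\begin{equation}\label{focus}
4g'(y)\big(cy-s(\mu-1)\big)\big(\gamma+1+(\gamma-1)y^2\big)>s^2y^2 .
\end{equation}

For $c=0$ claim (ii) is clear, so let $c\ne0$. Then $\omega:=cy$ solves $\omega^2+3s\omega/\gamma=\nu c^2$, and $g'(y)=2\omega+3s/\gamma$. At $S_+$ we have $\omega>0$, so $g'(y)>3s/\gamma$. By (i), $A$ has the sign of $\omega-c^2/s$. Substituting $c^2/s$ in the quadratic shows that this is the sign of $\mu s^2-1$. If $\mu\le1$ then the left side of \eqref{focus} exceeds $12s\omega$. On the other hand $s|y|<\gamma\nu|c|/3<3|c|$, so $s^2y^2<3s\omega$. This proves (ii).

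At $S_-$ we have $\omega<-3s/\gamma$. Hence $V=N(s+\omega)<0$, $g'(y)<-3s/\gamma$ and $cy-s(\mu-1)<-s\nu$. The left side of \eqref{focus} therefore exceeds $12(3-\gamma)s^2y^2/\gamma$, which gives (iii).

As for (iv), $G$ vanishes at $\xi_*$. Dividing $WW'=G$ by $\xi-\xi_*$ and passing to the limit gives \eqref{eig}. If $A(S_+)\ge0$ then $T'\ge A(0,T)\ge-C|T-T_+|$. By Gronwall's inequality, $T>T_+$ at some point would imply $T(\xi_*)>T_+$.
\end{proof}

\section{A Lyapunov function}\label{s:lyap}

Here we construct a quantity that is monotone along the profile, and we use it to prove Theorem~\ref{nec}.

\subsection{The case $c\neq0$}

At fixed $\sigma$, the pressure $P=e^\sigma N^{-\gamma}$ is a convex function of $N$, with slope $-1$ at the sonic value $N_\sigma:=(\gamma e^\sigma)^{1/(\gamma+1)}$. Let $\tilde P(N,\sigma)$ equal this function for $N\ge N_\sigma$, and its tangent line at $N_\sigma$ for $N\le N_\sigma$. Then $\tilde P\in C^1(\R^2)$, $-1\le\tilde P_N<0$ and $\tilde P_\sigma>0$. Also $P\ge\tilde P(N,\sigma)$, with equality if $W\ge0$. We define $v(\sigma,X)$ by
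\begin{equation}\label{v}
v+s\tilde P(sv,\sigma)=X .
\end{equation}
The $v$-derivative of the left side lies in $[c^2,1)$. So $v\in C^1(\R^2)$, $v_X$ is bounded and $v_\sigma<0$. Let $J(\sigma,X)$ be the value at $\sigma=0$ of the solution of $dX/d\sigma=-v/(2k)$ through $(\sigma,X)$. Then $J\in C^1(\R^2)$, $J_X>0$ and $J_\sigma=vJ_X/(2k)$. By \eqref{ode} and \eqref{entropy},
\begin{equation}\label{J}
J'=J_X\,\frac{U(v-V)}{2N}.
\end{equation}
Since $N=sV+cU$, we have $X\ge V+s\tilde P(sV+cU,\sigma)$, with equality if $W\ge0$. Comparing this with \eqref{v} gives the following.

\begin{lemma}\label{lJ}
Let $c\ne0$ and $P>0$. If $W\ge0$ then $v-V$ has the sign of $-cU$; in particular $cJ'\le0$, with equality only where $U=0$. If $W<0$ and $cU\le0$ then $v\ge V$.
\end{lemma}

\subsection{The case $c=0$}

Now $2Q'=T$ and $2G=T(3Q-2W)$. Hence
\begin{equation}\label{I}
I:=(Q-W)(3Q+W)^3=27Q^4-18Q^2W^2-8QW^3-W^4
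\end{equation}
satisfies $I'=4(3Q+W)^2\big((3Q-2W)Q'-WW'\big)=0$. A shock from $W>0$ to $-W$ increases $I$ by $16QW^3$. Thus
\begin{equation}\label{noradial}
\text{there is no cycle with }\alpha=\pi/2 .
\end{equation}

\subsection{Proof of Theorem~\ref{nec}}

The first claim follows from Lemma~\ref{accrete}, and $c\neq0$ by \eqref{noradial}. A rotating flow has $V\ge0$, since $V\le0$ would give $T'>0$ throughout.

After each shock $W<0$, and $W$ can return to positive values only continuously. By Lemma~\ref{lsonic}(iv), every maximal interval on which $W<0$ ends at one of $S_\pm$, which is not a focus. Either hypothesis of the theorem rules out $S_-$, by Lemma~\ref{lsonic}(iii). So the interval ends at $S_+$, and $\gamma<\sqrt3$ by Lemma~\ref{lsonic}(ii).

Suppose that $c<0$. Then $T_+<0$, so $G_W<0<G_T$ at $S_+$. As \eqref{eig} has a nonnegative root, $A(S_+)\ge0$, and so $U(S_+)\ge0$ by Lemma~\ref{lsonic}(i). Wherever $W<0$ we have $T\le T_+<0$, and consequently $N\le N(0,T)\le N(S_+)$. At such points $U\ge U(S_+)\ge0$ and $V=sN+cT>0$. Lemma~\ref{lJ} and \eqref{J} now give $J'\ge0$ away from the shocks.

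At a shock $X$ is fixed and $\sigma$ increases. Behind the shock $v\ge V>0$. As $v_\sigma<0$, we have $J_\sigma>0$ over the whole range of the jump. So $J$ increases strictly at each shock, which contradicts periodicity. \qed

\section{The transonic orbit}\label{s:orbit}

In the rest of the paper $\gamma<\sqrt3$. We define $\alpha_0\in(0,\pi/2)$ by $\mu\sin^2\alpha_0=1$, and we take $\alpha\in[\alpha_0,\pi/2]$.

By Lemma~\ref{lsonic}, the eigenvalues at $S_+$ satisfy $\lambda_+>0\ge\lambda_-$, and $(\lambda_+,A(S_+))$ is an eigenvector for $\lambda_+$. The unstable manifold of $S_+$ is thus locally a smooth graph over $W$, which depends smoothly on $\alpha$. On it, $G/W$ is smooth and equals $\lambda_+$ at $S_+$. Solving $W'=G/W$ we obtain a smooth solution $(W,T)(\xi)$ of \eqref{planar} which passes through $S_+$ at $\xi=0$, with $W'(0)>0$. We continue it in both directions while $W\ne0$. We call the parts $\xi<0$ and $\xi>0$ the \emph{subsonic} and the \emph{supersonic branch}. Recall that $S_-$ is a focus, so neither branch can converge to it.

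\begin{lemma}[The subsonic branch]\label{lsub}
On the subsonic branch $T'>0$. The branch is a graph $W=w(\alpha,T)<0$ over an interval $(T_b,T_+)$, where either $T_b=-\sqrt2$, or $c>0$ and $T_b<T_-$. Extended by $0$, the function $w$ is continuous on $[\alpha_0,\pi/2]\times(-\sqrt2,\sqrt2)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lsonic}(iv) gives $T\le T_+$, and then $T'>A(0,T)\ge0$ by \eqref{sonic}. For $W\le0$ and $T$ in a compact subset of $(-\sqrt2,T_+)$ we have $A\ge C^{-1}(1+|W|)$ and $|G|\le C(1+W^2)$. So solutions of $d(W^2)/dT=2G/A$ stay bounded there.

Hence, as $T$ decreases, the branch either continues to $T=-\sqrt2$, or meets $W=0$ at some $T_b$ with $G(0,T_b)\ge0$. In the latter case \eqref{sonic} shows that $c>0$ and $T_b\le T_-$. As $S_-$ is a focus, $T_b<T_-$, and $\mathcal X$ crosses the sonic line transversally. The continuity of $w$ follows from the continuous dependence of the orbit on $\alpha$.
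\end{proof}

By \eqref{ode} and \eqref{QY}, the circular flow $E:=\{U=0,\ V=V_0\}$ is the only constant solution with $P>0$. There $V=s\nu P$, so $W=V_0(\mu s^2-1)/(\mu s)$. In particular $E=S_+$ when $\alpha=\alpha_0$.

\begin{lemma}\label{lE}
If $\alpha_0<\alpha<\pi/2$ then $E$ is a source.
\end{lemma}

\begin{proof}
Near $E$ we use $(X,Y)$ as coordinates. Differentiating \eqref{W} gives
\begin{equation}\label{dP}
W\,dP=-\gamma P(s\,dX+c\,dY)-(\gamma-1)(V\,dX+U\,dY).
\end{equation}
At $E$ this yields $WP_X=-3sP$ and $WP_Y=-\gamma cP$. The linearization of \eqref{ode} is
\[
\delta X'=-\frac1{2s}(\delta Y-c\,\delta P),\qquad \delta Y'=\frac bs(\delta X-s\,\delta P).
\]
Its trace is $c\gamma P/(2W)>0$, and its determinant is $b(1-cP_Y-sP_X)/(2s^2)>0$.
\end{proof}

\begin{proposition}[The supersonic branch]\label{psup}
Let $\alpha_0\le\alpha<\pi/2$. The supersonic branch has $P>0$, and it returns to the sonic line at a finite $\xi=\ell(\alpha)$, with $T\in(T_-,T_+)$. The function $\ell$ is continuous, and the branch is continuous in $(\alpha,\xi)$ on $\{0\le\xi\le\ell(\alpha)\}$.
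\end{proposition}

\begin{proof}
By \eqref{entropy}, the arc $\{P=0\}=\{W>0,\ W^2+T^2=2\}$ is invariant. So the branch lies in the half-disc bounded by this arc. At the corners $(0,\pm\sqrt2)$ of the half-disc, $N,P\to0$ and $A\to\mp c/\sqrt2$. Hence $|T|\le T_c$ on the branch, for some $T_c<\sqrt2$.

Suppose that $W>0$ for all times $t$, and let $\Omega$ be the $\omega$-limit set of the branch. It is nonempty, compact, connected and invariant.

\step1 We show that $P>0$ on $\Omega$.

On the arc we have $T'=-V/2$, and $V$ vanishes only at the point where $U=\sqrt2$. All other points of the arc leave $\{|T|\le T_c\}$ in backward time, so they do not belong to $\Omega$. If $\sigma$ were unbounded below on the branch, there would be times $t_j\to\infty$ at which $\sigma\to-\infty$ and $\sigma'\le0$. By \eqref{entropy} this would give a point of $\Omega$ on the arc with $U\le0$, which we have just excluded. So $\sigma$ is bounded below, as required.

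\step2 We show that $\Omega$ cannot exist.

By Lemma~\ref{lJ}, $J$ is nonincreasing along the branch, and so it is constant on $\Omega$. Through a point of $\Omega$ with $W>0$ there thus passes an orbit on which $U=0$. On this orbit $\sigma$, $X$ and $V=v(\sigma,X)$ are constant, so the point is $E$. A point of $\Omega$ with $W=0$ has $G=0$, since its orbit stays in $\{W\ge0\}$. Hence the branch converges to $E$, $S_-$ or $S_+$.

Lemma~\ref{lE} excludes $E$ when $E\ne S_+$, and $S_-$ is a focus. Finally, the branch starts at $S_+$ and is not constant, so $J$ falls strictly below $J(S_+)$. This excludes $S_+$.

\medskip
Therefore the branch reaches $W=0$ at a finite time $t$, at a point where $G<0$. By \eqref{sonic} this means that $T\in(T_-,T_+)$. The crossing is transversal, which gives the claims on continuity.
\end{proof}

\begin{lemma}[The peaked wave]\label{lpeak}
For $\alpha=\pi/2$ the supersonic branch returns to $S_+$ at $\xi=2\Lambda(\gamma)$.
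\end{lemma}

\begin{proof}
At $S_+=(0,0)$ we have $Q=Q_0$, where $3Q_0/4=\sqrt{1-\beta^2}$. Since $I$ from \eqref{I} is constant, we can write
\[
Q-W=Q_0q^{3/2},\qquad 3Q+W=3Q_0q^{-1/2},
\]
where $q<1$ corresponds to $W>0$. Using \eqref{W} and the identity $(3+q^2)^2-16q=(1-q)^2((1+q)^2+8)$ we find
\[
T^2=\frac{(1-q)^2}q\big(\beta^2(1+q)^2-1\big).
\]
Now $2Q'=T$ gives
\[
(q')^2=\frac{q^2\big(\beta^2(1+q)^2-1\big)}{(1-\beta^2)(1+q)^2}.
\]
As $\frac12<\beta<1$, the function $q$ decreases from $1$ to the simple zero $q_0:=1/\beta-1\in(0,1)$, where $T=0$. The system is invariant under $(\xi,T)\mapsto(-\xi,-T)$, so $q$ then returns to $1$ symmetrically. The total length is
\begin{equation}\label{period}
2\sqrt{1-\beta^2}\int_{q_0}^1\frac{(1+q)\,dq}{q\sqrt{\beta^2(1+q)^2-1}},
\end{equation}
which equals $2\Lambda(\gamma)$ by the Appendix.
\end{proof}

\section{Closing the orbit with a shock}\label{s:close}

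This section contains the proof of Theorem~\ref{main}. On the supersonic branch we consider the mismatch
\[
F(\alpha,\xi):=W(\xi)+w(\alpha,T(\xi)).
\]
Suppose that $F(\alpha,\xi_2)=0$ and $W(\xi_2)>0$. Then there is a unique $\xi_1<0$ with $T(\xi_1)=T(\xi_2)$, and $W(\xi_1)=-W(\xi_2)$. The periodic extension of the solution from $[\xi_1,\xi_2]$ is thus a cycle with one shock per period. Its period $L(\alpha,\xi_2):=\xi_2-\xi_1$ is defined and continuous wherever $w(\alpha,T(\xi_2))<0$. We need to solve $F=0$ together with $L=2\pi s/m$.

\subsection{The endpoint $\alpha=\alpha_0$}

\begin{lemma}\label{lend}
The function $F(\alpha_0,\cdot)$ has no zero in $(0,\ell(\alpha_0))$.
\end{lemma}

\begin{proof}
Suppose otherwise, and consider the resulting cycle on $[\xi_1,\xi_2]$. At $\xi=0$ it passes through $S_+=E$, where $(N,T)=(N_0,T_0):=(sV_0,cV_0)$. Let $\sigma_0$ be the value of $\sigma$ there.

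\step1 We show that $\sigma\ge\sigma_0$.

For $\xi>0$ we have $T'\le A(0,T)\le C|T-T_0|$, and so $T\le T_0$. If $T\le0$ then clearly $U>0$. If $T>0$ then $N>N(0,T)\ge N_0$, and again $U>0$. Thus $\sigma$ increases on $[0,\xi_2]$, and $\sigma(\xi_1)>\sigma(\xi_2)>\sigma_0$.

It remains to consider a minimum of $\sigma$ in $(\xi_1,0)$. There $U=0$ and $U'\ge0$. Since $cV=T<T_0$, we have $V<V_0$. So $X'=0$ and $Y'<0$, and \eqref{dP} gives
\[
U'=Y'-cP'=Y'\,\frac{N-\gamma s^2P}{W}.
\]
As $W<0$ it follows that $N\ge\gamma s^2P$, that is, $V^2\ge(\gamma-1)(1-V^2/2)$. On the ray $U=0$ we have $e^\sigma=\frac{\gamma-1}\gamma(1-V^2/2)(sV)^{\gamma-1}$, which decreases in $V$ in exactly this range. Hence $\sigma>\sigma_0$ at the minimum.

\step2 We show that
\begin{equation}\label{disc}
(N-N_0)^2+T^2\le T_0^2 .
\end{equation}

The state $E$ is sonic, so Step~1 and convexity give
\[
\gamma PN\ge N_0^2(N/N_0)^{1-\gamma}\ge N_0^2-(\gamma-1)N_0(N-N_0).
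\]
Inserting this into $N^2+T^2+\frac{2\gamma}{\gamma-1}PN=N_0^2+T_0^2+\frac2{\gamma-1}N_0^2$ yields \eqref{disc}.

\step3 We find a decreasing function on the cycle.

We write $Y/b+2sX/c=b_1Q+b_2T$, where $b_1=c/b+2s^2/c>0$. Where $T\ge0$, \eqref{disc} and $U=c(N-N_0)+s(T_0-T)$ imply that $U^2\le2(T_0^2-T^2)$. Using \eqref{ode}, \eqref{QY} and $cV-sU=T$ we obtain
\[
2N(b_1Q+b_2T)'=\frac{T^2-T_0^2}{c^2}+\Big(\frac{V_0^2}2-\frac{s^2}{c^2}\Big)U^2\le(V_0^2-1)(T_0^2-T^2)\le0 .
\]
Where $T\le0$ we use that $T^2-V_0^2\le-(N-N_0)^2-N_0^2\le-N^2/2$. This gives
\[
2NQ'\le c(T^2-\nu PN)=cb\big(T^2-V_0^2+\tfrac12V_0^2N^2\big)<0 .
\]
So the continuous periodic function $b_1Q+b_2\max(T,0)$ is nonincreasing. It decreases strictly on $(\xi_1,0)$, where $T<T_0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{lsub} and Proposition~\ref{psup},
\begin{equation}\label{top}
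F(\alpha,\ell(\alpha))<0\qquad\text{for }\alpha\in[\alpha_0,\pi/2).
\end{equation}
If $\alpha>\alpha_0$ then $T'(0)>0$, so $w(\alpha,T(\xi))=0$ for small $\xi>0$. Hence
\begin{equation}\label{bottom}
F(\alpha,\xi)>0\qquad\text{for small }\xi>0,\text{ locally uniformly in }\alpha\in(\alpha_0,\pi/2].
\end{equation}
Let $\mathcal Z$ be the set of zeros of $F$ with $\alpha_0<\alpha<\pi/2$ and $0<\xi<\ell(\alpha)$, and put $K:=L-2\pi s/m$.

Let $(\alpha,\xi_2)\in\mathcal Z$ and $\alpha\to\alpha_0$. Lemma~\ref{lend} and \eqref{top} force $\xi_2\to0$. Since $T$ is strictly monotone on the subsonic branch, also for $\alpha=\alpha_0$, we get $\xi_1\to0$. So $K<0$ on $\mathcal Z$ when $\alpha$ is close to $\alpha_0$.

Now let $\alpha\to\pi/2$. By \eqref{bottom}, $\xi_2$ stays away from $0$. If $\xi_2$ had a limit point in $(0,2\Lambda(\gamma))$, then by Lemma~\ref{lpeak} we would get a cycle with $\alpha=\pi/2$, contrary to \eqref{noradial}. Thus $\liminf L\ge2\Lambda(\gamma)>2\pi/m$. So $K>0$ on $\mathcal Z$ when $\alpha$ is close to $\pi/2$.

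Consider the curvilinear rectangle
\[
\mathcal R:=\{\alpha_1\le\alpha\le\alpha_2,\ \delta\le\xi\le\ell(\alpha)\},
\]
with $\alpha_1$ close to $\alpha_0$, $\alpha_2$ close to $\pi/2$, and then $\delta>0$ small. We have $F>0$ on its bottom and $F<0$ on its top. By Tietze's theorem, $K$ extends from a small closed neighbourhood of $\mathcal Z\cap\mathcal R$ to a continuous function on $\mathcal R$ that is negative on the left side and positive on the right side. The map $(F,K)$ is then linearly homotopic on $\partial\mathcal R$, without zeros, to a coordinate map of the rectangle centred at an interior point. Hence
\begin{equation}\label{deg}
\deg\big((F,K),\operatorname{int}\mathcal R,0\big)=\pm1 .
\end{equation}

Any zero of $(F,K)$ gives a cycle of period $2\pi s/m$ with one shock per period and with $c>0$. This is the required flow. The claims on $\dot M$ and on the particles were verified after Lemma~\ref{accrete}. If $m\to\infty$ then $\xi_1,\xi_2\to0$, and so $\alpha\to\alpha_0$ by \eqref{bottom}. The profiles thus converge uniformly to $E$. \qed

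\section{The viscous flows}\label{s:visc}

We now prove Theorem~\ref{visc}. Throughout, $C$ does not depend on $\ve$.

\subsection{The viscous profile equations}

We keep $RN=1$. We have $\mathbb S=r^{-3/2}\Sigma(\xi)$, with
\[
\Sigma_{nn}=(1+\zeta)N'+l_1,\qquad \Sigma_{n\tau}=T'+l_2,\qquad \Sigma_{\tau\tau}=(\zeta-1)N'+l_3,
\]
where the $l_i$ are linear in $(N,T)$. Let $e_1:=\ve\Sigma_{nn}$ and $e_2:=\ve\Sigma_{n\tau}$. The fluxes of momentum and energy across the spirals are
\[
\cQ:=N+P-e_1,\qquad \cT:=T-e_2,\qquad \cB:=B-Ne_1-Te_2 .
\]
We set
\[
a:=\sqrt{\frac{\gamma-1}{\gamma+1}(2+2\cB-\cT^2)},\qquad D:=\gamma\cQ-(\gamma+1)a,\qquad z:=\sqrt{\frac{\gamma+1}{2N}}\,(N-a),
\]
and $Z:=(D,\cT,\cB)$. Eliminating $P$ gives
\begin{equation}\label{e1}
e_1=z^2-D+\frac{\gamma-1}{2N}e_2^2 .
\end{equation}
The quantities $T$, $P$ and $\ve\Sigma$ are smooth functions of $(N,\cT,\cB,e_1,e_2,\ve)$. By \eqref{div}, the Navier--Stokes equations are therefore equivalent to \eqref{e1} and a system
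\begin{equation}\label{slowfast}
\ve(1+\zeta)N'=e_1-\ve l_1,\qquad Z'=f(N,\cT,\cB,e_1,e_2,\ve),\qquad \ve e_2'=e_2-\ve(l_2+f_2),
\end{equation}
where $f=(f_1,f_2,f_3)$ is smooth for $N,a>0$. The variable $z$ increases with $N$, and we write $f^0(z,\cT,\cB):=f(N,\cT,\cB,0,0,0)$. The Euler equations \eqref{ode} read
\[
D=z^2,\qquad Z'=f^0(z,\cT,\cB).
\]
For them $W$ has the sign of $z$, and
\begin{equation}\label{WD}
W^2=D\big(D+2(\gamma+1)a\big).
\end{equation}

\subsection{The inviscid degree}

If $B\ne0$, then \eqref{planar} holds with $G$ and $A$ depending smoothly on $B$, together with $B'=UB/N$. Since $G_T>0$, the saddle $S_+$ continues to an equilibrium of $(G,WA,WUB/N)$ with $B=B_0$, for each small $B_0$. It has exactly one positive eigenvalue. As in Section~\ref{s:orbit}, its unstable manifold gives a solution $\bar Z=(\bar D,\bar T,\bar B)$, with corresponding $\bar z$ and $\bar N$. This solution is smooth in $(\xi,\alpha,B_0)$, and $\bar z(0)=0<\bar z'(0)$.

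Let $h(\cT,\cB):=f^0_1(0,\cT,\cB)$. By \eqref{WD}, $f_1^0$ is a positive multiple of $G$, up to $O(z^2)$. Recall that $G_W$ and $G_TA$ are positive at $S_+$ for $\alpha_0<\alpha<\pi/2$. So at $\xi=0$, for small $B_0$,
\begin{equation}\label{nondeg}
h(\bar T,\bar B)=0,\qquad h(\bar T,\bar B)'>0,\qquad 0<\partial_zf_1^0<2\bar z' .
\end{equation}
The last inequality follows by differentiating $2\bar z\bar z'=f_1^0$ at $\xi=0$.

For $\Pi=(\alpha,\xi_1,\xi_2,B_0)$ we define
\[
\mathcal G(\Pi):=\big(\bar Z(\xi_2)-\bar Z(\xi_1),\ \xi_2-\xi_1-2\pi s/m\big)\in\R^4 .
\]
The zeros of $(F,K)$ in $\mathcal R$ give a compact set of zeros of $\mathcal G$, with $B_0=0$. Let $\mathcal O$ be a small open neighbourhood of this set. On $\overline{\mathcal O}$ we have $\xi_1<0<\xi_2$, and $\bar D>0$ on $[\xi_1,\xi_2]\setminus\{0\}$.

By Lemma~\ref{accrete} and the equation for $B$, the third component of $\mathcal G$ is $B_0$ times a negative factor. For $B_0=0$ the second component decreases strictly in $\xi_1$. Where both vanish, the first component has the sign of $F$, and the fourth equals $K$. Thus $\mathcal G\ne0$ on $\partial\mathcal O$, and \eqref{deg} gives
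\begin{equation}\label{deg4}
\deg(\mathcal G,\mathcal O,0)=\pm1 .
\end{equation}

\subsection{Proof of Theorem~\ref{visc}}

We fix a small $\varrho>0$. Let $\mathcal U$ be the set of triples $(\Pi,H,e_2)$ such that $\Pi\in\mathcal O$, and $H$, $e_2$ are continuous functions on $[\xi_1,\xi_2]$ of supremum norm less than $\varrho$, with values in $\R^3$ and $\R$. We identify $[\xi_1,\xi_2]$ affinely with a fixed interval, so that $\mathcal U$ is a bounded open subset of a Banach space. We put $Z:=\bar Z+H$.

\step1 We solve for $N$.

As in the cell problem for a viscous Hamilton--Jacobi equation, we add an unknown constant $d$. Given a point of $\overline{\mathcal U}$, we look for $d$ and $N$ such that
\begin{equation}\label{cell}
\begin{gathered}
\ve(1+\zeta)N'=e_1-\ve l_1,\qquad e_1:=z^2-D+d+\frac{\gamma-1}{2N}e_2^2,\\
N(\xi_1)=N(\xi_2)=a(\xi_1).
\end{gathered}
\end{equation}
For small $\ve$, the function $e_1-\ve l_1-d$ is bounded below, grows linearly as $N\to\infty$, and tends to $+\infty$ as $N\to0$, all uniformly. So the solution with $N(\xi_1)=a(\xi_1)$ exists on $[\xi_1,\xi_2]$, and $N(\xi_2)$ is continuous and strictly increasing in $d$. If $d\ge C$ then $N'>0$ throughout. If $d\le-C$ then $N'<0$ whenever $N=a(\xi_1)$.

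Hence \eqref{cell} has a unique solution, and $|d|\le C$. Evaluating the equation at interior extrema of $N$ gives $C^{-1}\le N\le C$. By uniqueness, $(d,N)$ depends continuously on $(\Pi,H,e_2)$.

\step2 We set up a homotopy.

With $f$ evaluated along these functions, let $\tilde H(\xi):=\int_0^\xi(f-\bar Z')$. Let $\tilde e_2$ solve
\[
\ve\tilde e_2'=\tilde e_2-\ve(l_2+f_2),\qquad \tilde e_2(\xi_1)=\tilde e_2(\xi_2).
\]
Its values are weighted averages of $\ve(l_2+f_2)$, so $|\tilde e_2|\le C\ve$. For fixed $\ve$ the map $(\Pi,H,e_2)\mapsto(\tilde H,\tilde e_2)$ is continuous and compact. For $\kappa\in[0,1]$ we consider the equations
\begin{equation}\label{hom}
\mathcal G(\Pi)+\big(H(\xi_2)-H(\xi_1),0\big)=0,\qquad H=\kappa\tilde H,\qquad e_2=\kappa\tilde e_2 .
\end{equation}
For $\kappa=0$ the Leray--Schauder degree of \eqref{hom} on $\mathcal U$ equals \eqref{deg4}. For $\kappa=1$, a solution gives a solution of \eqref{e1}--\eqref{slowfast} of period $2\pi s/m$, after we rename $D-d$ as $D$. This solution is smooth, since the system is autonomous.

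We show in Steps 3 and 4 that, for any sequence of solutions of \eqref{hom} in $\overline{\mathcal U}$ with $\ve_j\to0$,
\begin{equation}\label{claim}
H_j\to0\ \text{ and }\ e_{2,j}\to0\quad\text{uniformly}.
\end{equation}
Then $\mathcal G(\Pi_j)\to0$. So there is no solution on $\partial\mathcal U$ for small $\ve$, and the homotopy invariance of the degree gives a solution with $\kappa=1$.

\step3 We identify the limit equation.

We have $|e_{2,j}|\le C\ve_j$, and the $Z_j$ are uniformly Lipschitz. Passing to a subsequence, we let $Z_j\to Z$ uniformly, and we let $\Pi_j$, $\kappa_j$, $d_j$ converge to $\Pi$, $\kappa$, $d$. Note that $Z(0)=\bar Z(0)$. We multiply \eqref{cell} by $z_j^2-D_j+d_j$. The integral of $(z_j^2-D_j+d_j)N_j'$ is bounded, as one sees by taking a primitive in $N$. Hence $z_j^2\to D-d$ in $L^2$. It follows that $D\ge d$ and, almost everywhere,
\begin{equation}\label{incl}
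Z'\in\kappa\operatorname{conv}\big\{f^0(\pm\sqrt{D-d},\cT,\cB)\big\}+(1-\kappa)\bar Z' .
\end{equation}

On a compact set where $D>d$, and for large $j$, \eqref{cell} shows that $(N_j-a_j)'<0$ at every zero of $N_j-a_j$. By \eqref{cell} and \eqref{hom}, $N_j=a_j$ at both endpoints. So the set $\{D=d\}$ is not empty. Moreover, for large $j$ we have $z_j<0$ on compact subsets of $(\xi_1,\xi_2)$ to the left of this set, and $z_j>0$ on those to the right.

Let $D(\xi_*)=d$. Since $D(0)=0$, we have $-\varrho\le d\le0$ and $\bar D(\xi_*)\le\varrho$. So $\xi_*$ lies in an interval around $0$ which shrinks as $\varrho\to0$, uniformly in $\Pi$. On this interval $D-d$ is small, and so $Z'$ is close to $\bar Z'(0)$ by \eqref{incl}. For small $\varrho$, \eqref{nondeg} shows that $h(\cT,\cB)$ increases strictly on the interval and vanishes at $0$. By \eqref{incl}, $D$ is differentiable at its minimum point $\xi_*$, and
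\[
0=D'(\xi_*)=\kappa\,h(\cT,\cB)(\xi_*)+(1-\kappa)\bar D'(\xi_*).
\]
Both $h(\cT,\cB)(\xi_*)$ and $\bar D'(\xi_*)$ have the sign of $\xi_*$. Therefore $\xi_*=0$ and $d=0$. We conclude that $z_j\to z:=\operatorname{sgn}(\xi)\sqrt D$ in $L^2$, and that $H=Z-\bar Z$ solves
\begin{equation}\label{limit}
H'=\kappa\big(f^0(z,\cT,\cB)-f^0(\bar z,\bar T,\bar B)\big),\qquad H(0)=0 .
\end{equation}

\step4 We show that $H=0$.

We denote the components of $H$ by $H^1,H^2,H^3$. From $|D'|\le C(\sqrt D+|\xi|)$ we get $D=O(\xi^2)$. Thus $M:=\sup_{0<|\xi|\le\delta}|H^1|/\xi^2$ is finite. For $|\xi|\le\delta$,
\[
|z-\bar z|\le\frac{|H^1|}{|\bar z|}\le(1+C\delta)\frac{M|\xi|}{\bar z'(0)} .
\]
Gronwall's inequality and \eqref{limit} give $|H^2|+|H^3|\le CM\xi^2$. Integrating the first equation of \eqref{limit} then yields
\[
M\le\Big(\frac{\partial_zf_1^0}{2\bar z'}\Big|_{\xi=0}+C\delta\Big)M .
\]
By \eqref{nondeg}, $M=0$ for small $\delta$, and so $H=0$ on $[-\delta,\delta]$. For $|\xi|\ge\delta$ we have $|z-\bar z|\le C|H^1|$, and Gronwall's inequality gives $H=0$ there as well. This proves \eqref{claim}.

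\step5 We verify the remaining claims.

It suffices to consider a sequence of solutions as above, with $\kappa=1$. The limit $\Pi$ is a zero of $\mathcal G$, so it gives a spiral shock flow with $m$ shocks. The profiles are bounded and converge to those of this flow in $L^2$. In particular $\dot M$ has a positive limit.

As for the pressure, \eqref{e1} gives
\[
\frac{2NP}{\gamma-1}=(N-\cQ)^2+2+2\cB-\cQ^2-\cT^2+e_2^2 .
\]
In the limit flow $Q^2+T^2<2$ on $[0,\xi_2]$, and by continuity also near $0$ and near $\xi_1$. So $P_j\ge C^{-1}$ outside a compact subinterval of $(\xi_1,0)$. On this subinterval $N_j\to\bar N$ uniformly. Indeed, along a subsequence there is convergence at a point on either side of it. At an extremum of $N_j-\bar N$ between these points $N_j'$ is bounded, so $z_j^2=\bar D+o(1)$, while $z_j<0$. Thus $P_j\ge C^{-1}$ everywhere.

Finally, $e_1(\xi_1)\to-\bar D(\xi_1)<0$ and $|e_1'|\le C/\ve$. Hence $|N'|\ge1/(C\ve)$ on an interval of length $\ve/C$. Since
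\[
\mathbb S:\nabla u\ge\tfrac14r^{-3}(\Sigma_{nn}-\Sigma_{\tau\tau})^2=r^{-3}\big(N'+O(1)\big)^2,
\]
the lower bound on the dissipation follows. \qed

\section*{Appendix}

We evaluate \eqref{period} and check the monotonicity of $\Lambda$. We split the integral according to the two terms of $1+q$, and we substitute $q\mapsto1/q$ in the part that keeps $q$ in the denominator. This gives
\[
\int_{q_0}^1\frac{dq}{\sqrt{\beta^2(1+q)^2-1}}=\frac{\ach(2\beta)}\beta
\]
and
\[
\int_{q_0}^1\frac{\sqrt{1-\beta^2}\,dq}{q\sqrt{\beta^2(1+q)^2-1}}=\int_1^{1/q_0}\frac{(1-\beta^2)\,dq}{\sqrt{\beta^2-((1-\beta^2)q-\beta^2)^2}}=\arccos\frac{1-2\beta^2}\beta .
\]
So \eqref{period} equals $2\Lambda(\gamma)$. Differentiating \eqref{Lambda} we obtain
\[
\frac{d\Lambda}{d\beta}=\frac1{\beta^2\sqrt{1-\beta^2}}\Big(\frac{3\beta}{\sqrt{4\beta^2-1}}-\ach(2\beta)\Big),
\]
which is positive for $\frac12<\beta<1$, because $\ach2<\frac32$. As $\gamma$ increases from $1$ to $\sqrt3$, $\beta$ decreases from $1$ to $\frac12$, and so $\Lambda$ decreases from $\pi$ to $0$.

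\end{document}
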